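\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\Tr{\mathrm{Tr}\,}

\begin{document}

\title{On the ground state of the minimal nonsupersymmetric $SO(10)$ unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum corrections are indispensable if the adjoint $45_H$ is to break $SO(10)$ through $SU(3)_c\otimes SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}$ or $SU(4)_C\otimes SU(2)_L\otimes U(1)_R$, as gauge unification requires. We ask whether these chains can lead to the ground state, and answer the question analytically at one loop. In the $45_H\oplus16_H$ model they cannot. Two mass sum rules show that, with a low $B-L$ scale, neither chain has even a local minimum. Loops of the $10_H$, which are usually neglected, remove the obstruction. We minimize the resulting potential over all adjoint directions and obtain the exact domain in which each intermediate vacuum is the deepest one. For one real $10_H$ with a light doublet, and a weakly coupled $B-L$ breaking multiplet, the left-right vacuum can be made the absolute minimum if and only if the color triplet is heavier than about $2.66$ times the $X$ boson. It follows that both $45_H\oplus16_H\oplus10_H$ and $45_H\oplus126_H\oplus10_H$ have standard model ground states, along either chain, with a low intermediate scale.
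\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The simplest Higgs sectors that break nonsupersymmetric $SO(10)$~\cite{GUT} to the Standard Model (SM) consist of an adjoint $45_H$ and either a $16_H$ or a $126_H$. Gauge coupling unification selects the chains~\cite{scales}
\begin{align}
SO(10)&\stackrel{M_G}{\longrightarrow}3_c\,2_L\,2_R\,1_{B-L}\stackrel{M_I}{\longrightarrow}\text{SM},\label{chain3}\\
SO(10)&\stackrel{M_G}{\longrightarrow}4_C\,2_L\,1_R\stackrel{M_I}{\longrightarrow}\text{SM},\label{chain2}
\end{align}
with $M_I$ several orders of magnitude below $M_G$. At the tree level both contain tachyonic pseudo-Goldstone bosons (PGB)~\cite{tree}.

Bertolini, Di Luzio and Malinsk\'y~\cite{BDM} recognized that the PGB masses are proportional to a single coupling $a_2$, so that loops decide their sign when $a_2$ is small. They computed the one-loop masses in the $45_H\oplus16_H$ model at vanishing spinor vacuum expectation value (VEV). From the non-logarithmic terms they concluded that both intermediate stages can be local minima. In the same approximation they argued for absolute stability by comparing three stationary points.

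Later work concentrated on the $45_H\oplus126_H$ model~\cite{seesaw,Graf,quantum,trouble}, where a third dangerous PGB, an SM singlet, was identified and locally stable regions were found numerically. The global problem was taken up by Held, Kwapisz and Sartore~\cite{HKS}, who included competing minima that do not contain the SM. In a numerical study of the $45_H\oplus16_H$ model without mass terms, they found that the chains of Pati-Salam type are never the deepest. To our knowledge, neither chain has been proved to lead to the absolute minimum in any of these models.

In this paper we obtain three results, at the leading order of perturbation theory and with all one-loop logarithms retained.
\begin{itemize}
\item The general $45_H\oplus16_H$ model has no local minimum along chain (\ref{chain3}) or (\ref{chain2}) with a low $M_I$. The vacua proposed in Ref.~\cite{BDM} exist for a heavy spinor, but they do not survive the tuning that the second breaking step requires.
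\item With $10_H$ loops included, the potential can be minimized exactly over all adjoint directions. We give necessary and sufficient conditions for each intermediate vacuum to be the absolute minimum, in the limit of a weakly coupled $16_H$ or $126_H$.
\item Both chains then lead to SM vacua that are absolute minima on the whole field space.
\end{itemize}

Sections~\ref{sec:model} and \ref{sec:classical} fix the notation and collect the tree-level facts. In Sect.~\ref{sec:spectrum} we derive the sum rules and the negative result. The ground state is determined in Sect.~\ref{sec:quantum}, and Sect.~\ref{sec:outlook} discusses the scope of the results. Two computations are placed in the appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The minimal SO(10) Higgs sector}
\label{sec:model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The tree-level Higgs potential}

A gauge transformation brings the adjoint to the form $\phi=\text{diag}(x_1,\dots,x_5)\otimes i\sigma_2$, with canonically normalized real fields $x_i$. We write $p_m=\sum_ix_i^m$. The gauge boson squared masses are $g^2(x_i\pm x_j)^2$, $i<j$, each shared by two real vectors. This is the normalization of Ref.~\cite{BDM}, in which $\alpha_G=2g^2/4\pi$.

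On the spinor $\chi$ the adjoint acts as a hermitian matrix $\Phi$ with eigenvalues
\begin{equation}
w=-\tfrac12\sum_is_ix_i,\qquad s_i=\pm1,\qquad \prod_is_i=1 .
\end{equation}
They satisfy $\sum w=\sum w^3=0$ and
\begin{equation}
\sum w^2=4p_2,\qquad \sum w^4=3p_2^2-2p_4,\qquad
\sum w^6=\tfrac14(15p_2^3-30p_2p_4+16p_6).
\label{moments}
\end{equation}
The general renormalizable $45_H\oplus16_H$ potential is therefore
\begin{align}
V_0&=-2\mu^2p_2+4a_1p_2^2+\frac{a_2}{4}(3p_2^2-2p_4)+\chi^\dagger q(\Phi)\chi
+\frac{\lambda_1}{4}(\chi^\dagger\chi)^2+\lambda_2Q(\chi),\label{V0}\\
q(w)&=-\tfrac12\nu^2+4\alpha p_2+\tau w+\beta w^2 .\nonumber
\end{align}
Up to the normalization of $\lambda_2$, the parameters are those of Ref.~\cite{BDM}. We write the second quartic in a form that also applies to the $126_H$,
\begin{equation}
Q(\chi)=\ell^2(\chi^\dagger\chi)^2-\sum_A(\chi^\dagger T_A\chi)^2 ,
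\end{equation}
where $T_A$ are orthonormal generators and $\ell$ is the length of the highest weight. For a unit $\chi$, the vector $\chi^\dagger T_A\chi$ can be rotated into the Cartan subalgebra, where it is a convex combination of weights. Hence $Q\ge0$, and $Q$ vanishes on the SM singlet.

We shall also consider $n$ real vectors $H_a$, with
\begin{equation}
V_H=\frac12\sum_{a=1}^n\left(m_H^2H_a^2+\kappa|\phi H_a|^2\right)+\frac{\lambda_H}{4}\Big(\sum_aH_a^2\Big)^2 .
\label{VH}
\end{equation}
A real $10_H$ corresponds to $n=1$ and a complex one to $n=2$. The squared masses are $m_H^2+\kappa x_i^2$, each shared by $2n$ real fields.

\subsection{The symmetry breaking patterns}

Let $X_k$ be the configuration in which $k$ of the $|x_i|$ equal $\omega>0$ and the others vanish. The unbroken groups are
\begin{equation}
X_1:\ SO(8)\otimes U(1),\quad X_2:\ 4_C\,2_L\,1_R,\quad X_3:\ 3_c\,2_L\,2_R\,1_{B-L},\quad
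X_4:\ SU(4)\otimes U(1)^2,\quad X_5:\ SU(5)\otimes U(1).
\end{equation}
For $k\le4$, $X_k$ is a single gauge orbit.

An SM vacuum has $x=(\omega_R,\omega_R,\omega_Y,\omega_Y,\omega_Y)$ and a VEV $\chi_R$ in the spinor component with all $s_i=+1$. We call its eigenvalue $w_*$. Chain (\ref{chain3}) lies near $X_3$ and chain (\ref{chain2}) near $X_2$, where $w_*=-k\omega/2$.

At $X_3$ the weak doublets of the $10_H$ have mass $m_H$. A light Higgs doublet thus means $m_H\simeq0$ on the unification scale. The color triplets and the $X$ bosons then have masses
\begin{equation}
M_T^2=\kappa\omega^2,\qquad M_X^2=g^2\omega^2 .
\end{equation}

\subsection{The loop expansion}

In the Landau gauge and the $\overline{\rm MS}$ scheme, the real part of the effective potential is $V_0+\hbar V_1$, with~\cite{CW}
\begin{equation}
V_1=\frac{1}{64\pi^2}\left[\Tr f_{3/2}(W_s)+3\,\Tr f_{5/6}(W_g)\right],\qquad
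f_a(t)=t^2\Big(\ln\frac{|t|}{\mu_r^2}-a\Big).
\label{V1}
\end{equation}
Here $W_s$ and $W_g$ are the scalar and gauge squared mass matrices. The adjoint gives no mass to the fermions, and we omit them.

All our statements refer to the weak coupling limit $\hbar\to0$, which amounts to scaling $V_0$, $g^2$ and $\mu_r^2$ by a common small factor. The parameters of the potential may depend on $\hbar$ but stay bounded, while $g$ and $\omega$ are fixed. We consider only perturbative vacua, in which loops are small corrections except in masses that have been tuned to be small. In particular $\hbar\ln(M_G/M_I)\ll1$. We display $\hbar$ when counting orders and set it to one in explicit formulae.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The classical vacuum}
\label{sec:classical}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

At a stationary point, the curvature along a unit vector $e\perp x$ can be written as
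\begin{equation}
M_e^2=\mathcal H_eV,\qquad \mathcal H_e\equiv\partial_e^2-\frac{x\cdot\nabla}{p_2},
\label{hess}
\end{equation}
because $\nabla V=0$ there. The operator $\mathcal H_e$ is the second derivative along a great circle, so it annihilates all terms that depend on $x$ only through $p_2$.

We need three directions. The vectors $e_L=(1,-1,0,0,0)/\sqrt2$ and $e_8=(0,0,1,-1,0)/\sqrt2$ belong to the weak triplet and the color octet. The third is the SM singlet $e_S$ orthogonal to $x$.
\begin{itemize}
\item At $X_3$, $e_S=(1,1,0,0,0)/\sqrt2$ belongs to the $SU(2)_R$ triplet, whose mass we call $M_R$.
\item At $X_2$, $e_S=(0,0,1,1,1)/\sqrt3$ joins $e_8$ in the $(15,1,0)$, whose mass we call $M_{15}$.
\end{itemize}
On an SM vacuum Eq.~(\ref{V0}) gives
\begin{equation}
\mathcal H_eV_0=a_2\Big(\frac{2p_4}{p_2}-6\sum_ix_i^2e_i^2\Big)
+\chi_R^2\Big(2\beta z_e^2-\frac{\delta\,w_*}{p_2}\Big),
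\qquad \delta\equiv\tau+2\beta w_* ,
\label{treemass}
\end{equation}
where $z_e=-\frac12\sum_ie_i$. Thus $z_L=z_8=0$, while $z_S^2=1/2$ at $X_3$ and $3/4$ at $X_2$.

At $X_k$ the first term equals $2a_2\omega^2$ if $e$ turns on vanishing eigenvalues, and $-4a_2\omega^2$ if it splits the nonzero ones. These opposite signs are the classical instability~\cite{tree}.

A second condition comes from the plane spanned by $e_S$ and $\chi_R$. For $\chi_R\neq0$ stationarity gives
\begin{equation}
q(w_*)=-\tfrac12\lambda_1\chi_R^2,\qquad
\partial_{\chi_R}^2V_0=2\lambda_1\chi_R^2,\qquad
\partial_{\chi_R}\partial_{e_S}V_0=2\chi_Rz_S\,\delta .
\label{chistat}
\end{equation}
This $2\times2$ block of the hessian has a nonnegative determinant only if
\begin{equation}
2z_S^2\,\delta^2\le\lambda_1M_S^2 .
\label{minor}
\end{equation}
In words, the exchange of the singlet PGB must not overcome the quartic coupling of $\chi_R$. The VEV has dropped out of Eq.~(\ref{minor}). The condition therefore holds however small $\chi_R$ is, but it is missed if $\chi_R$ is set to zero from the start.

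%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Understanding the one-loop spectrum}
\label{sec:spectrum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The potential on the adjoint sphere}

For $a_2=0$ the configurations with $p_2=v^2$ and $\chi=H=0$, for a suitable $v$, form a sphere of classical stationary points. For $a_2=O(\hbar)$ the orientation on this sphere is fixed by $U=V_1-\frac12a_2p_4$, as in any vacuum alignment problem~\cite{align}. The function $U$ is gauge independent, being evaluated at classical stationary points~\cite{Nielsen}.

The case relevant for a low $M_I$ will turn out to be $q(w_*)=\delta=0$ at $X_k$. On the sphere this means
\begin{equation}
q(w)=\beta(w-w_*)^2,\qquad w_*=-k\omega/2,\qquad v^2=k\omega^2 ,
\label{square}
\end{equation}
where $w_*$ is now a constant. We also take $m_H=0$. The masses of the $45_H$ scalars do not vary on the sphere, so their loops give a constant.

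Let $h(u)=u^4\ln u^2$ and define
\begin{equation}
G=\sum_{i<j}\left[h(x_i+x_j)+h(x_i-x_j)\right],\qquad
K=\sum_ih(x_i),\qquad S=\sum_wh(w-w_*).
\end{equation}
We use Eq.~(\ref{moments}) and $\sum_{i<j,\pm}(x_i\pm x_j)^4=6p_2^2+2p_4$. With the fields measured in an arbitrary unit $\Lambda$, Eq.~(\ref{V1}) yields
\begin{equation}
U=\frac{\Lambda^4}{32\pi^2}\left[C(\Lambda)\,p_4+3g^4G+n\kappa^2K+\beta^2S\right]+\text{const},
\label{U}
\end{equation}
where
\begin{equation}
C(\Lambda)=-16\pi^2a_2+6g^4\Big(\ln\frac{g^2\Lambda^2}{\mu_r^2}-\frac56\Big)
+n\kappa^2\Big(\ln\frac{\kappa\Lambda^2}{\mu_r^2}-\frac32\Big)
-2\beta^2\Big(\ln\frac{|\beta|\Lambda^2}{\mu_r^2}-\frac32\Big).
\label{C}
\end{equation}
All dependence on $a_2$, $\mu_r$ and the subtraction scheme resides in the single number $C$.

\subsection{Two sum rules}

\begin{table}
\begin{tabular}{llcccc}
\hline\hline
point & state & $p_4$ & $G$ & $K$ & $S$\\
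\hline
$X_3$ & $(1,3,1,0)$ & $-4$ & $44-128\ln2$ & $-2$ & $100-64\ln2$\\
      & $(1,1,3,0)$ & $-4$ & $44-128\ln2$ & $-2$ & $100+224\ln2-216\ln3$\\
      & $(8,1,1,0)$ & $8$  & $72-32\ln2$  & $12$ & $72+128\ln2-216\ln3$\\
\hline
$X_2$ & $(15,1,0)$  & $-4$ & $28-64\ln2$  & $-2$ & $52-32\ln2$\\
      & $(1,3,0)$   & $8$  & $56-64\ln2$  & $12$ & $24-128\ln2$\\
\hline\hline
\end{tabular}
\caption{The action of $\mathcal H_e$ on the four functions in Eq.~(\ref{U}), for $\Lambda=\omega$. A squared mass is $\omega^2/32\pi^2$ times the sum of a row with weights $C(\omega)$, $3g^4$, $n\kappa^2$ and $\beta^2$.}
\label{tab}
\end{table}

The PGB masses follow from Table~\ref{tab}, which is derived in Appendix~\ref{app:masses}. Eliminating $C$, we find
\begin{align}
X_3:\qquad 2M_R^2+M_8^2&=\frac{\omega^2}{32\pi^2}\left(8n\kappa^2-A_3g^4-B_3\beta^2\right),\label{sum3}\\
X_2:\qquad 2M_{15}^2+M_L^2&=\frac{\omega^2}{32\pi^2}\left(8n\kappa^2-A_2g^4-B_2\beta^2\right),\label{sum2}
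\end{align}
with
\begin{align}
A_3&=864\ln2-480\simeq118.88,& B_3&=648\ln3-576\ln2-272\simeq40.65,\nonumber\\
A_2&=576\ln2-336\simeq63.25,& B_2&=192\ln2-128\simeq5.08 .
\end{align}
All four constants are positive. Gauge and spinor loops destabilize both points, and only the $10_H$ stabilizes them.

This differs from the conclusion of Ref.~\cite{BDM} for two reasons. First, the logarithms cannot be made negligible by a choice of $\mu_r$, which cancels in the sum rules. In units of $g^4\omega^2/4\pi^2$, the gauge part of Eq.~(\ref{sum3}) is $60-108\ln2$, and dropping the logarithms reverses its sign. Second, spinor loops split the two triplets at $X_3$, which were taken to be degenerate there. The lower one is the $SU(2)_R$ triplet. It contains the analogue of the singlet PGB noticed in the $126_H$ model~\cite{Graf,quantum}.

\subsection{No low intermediate scale in the $45_H\oplus16_H$ model}

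We now set $n=0$ and impose no relation on the parameters of Eq.~(\ref{V0}).

\medskip
\emph{Consider perturbative local minima with SM symmetry and $0<\chi_R^2\le O(\hbar)\,\omega^2$, whose adjoint VEV tends to $X_2$ or $X_3$ as $\hbar\to0$. The limit cannot be $X_2$. If it is $X_3$, then to leading order}
\begin{equation}
\frac{\chi_R^2}{\omega^2}\ \ge\ \frac{\sqrt{A_3B_3}}{32\pi^2}\,g^2\simeq0.22\,g^2 .
\label{nogo}
\end{equation}

We only need upper bounds on the curvatures, and infrared logarithms cannot spoil these. Indeed, let $W$ be a mass matrix with eigenvalues $t_a$, and let dots denote derivatives along $e$. Then
\begin{equation}
\partial_e^2\,\Tr f(W)=\Tr\big[f'(W)\ddot W\big]
+\sum_{a,b}\frac{f'(t_a)-f'(t_b)}{t_a-t_b}\,|\dot W_{ab}|^2 .
\label{second}
\end{equation}
The function $f'$ is continuous. So is the difference quotient, except at $t_a=t_b=0$, where it tends to $-\infty$. Thus Eq.~(\ref{second}) is bounded above, and pairs of light states contribute to it with a negative sign.

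Equation~(\ref{treemass}) and the conditions $M_L^2\ge0$, $M_8^2\ge0$ now bound $a_2$ from both sides. Hence $a_2=O(\hbar)$, and consequently $M_S^2\le O(\hbar)$.

In a perturbative vacuum Eq.~(\ref{minor}) holds with the corrected $M_S^2$, up to a factor $1+o(1)$ and a shift of $\lambda_1$ by $o(1)$. It forces $\delta\to0$, while Eq.~(\ref{chistat}) gives $q(w_*)\to0$. Along any sequence on which the parameters converge, the limiting spinor masses therefore have the form (\ref{square}).

At the limit point $\dot W$ vanishes between massless states. For the light spinor components this follows from $\delta=0$ and $e\perp x$. For the adjoint it follows from $a_2=0$, and the gauge boson masses are squares. Dropping the negative light-pair terms in Eq.~(\ref{second}), we see that each loop correction is at most its value from Table~\ref{tab}, plus $o(\hbar)$.

Since $\delta\chi_R^2=o(\hbar)$, the only remaining effect of $\chi_R$ is the term $2\beta z_e^2\chi_R^2$ in Eq.~(\ref{treemass}). We obtain
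\begin{align}
X_2:\qquad 0&\le2M_8^2+M_L^2\le-\frac{\hbar\omega^2}{32\pi^2}(A_2g^4+B_2\beta^2)+o(\hbar),\\
X_3:\qquad 0&\le2M_S^2+M_8^2\le2\beta\chi_R^2-\frac{\hbar\omega^2}{32\pi^2}(A_3g^4+B_3\beta^2)+o(\hbar).
\end{align}
The first line is a contradiction. The second requires $\beta>0$, and gives Eq.~(\ref{nogo}) because $A_3g^4+B_3\beta^2\ge2\sqrt{A_3B_3}\,g^2\beta$. This completes the argument.

For $\alpha_G\simeq1/45$, that is $g^2\simeq0.14$, the bound reads $\chi_R\gtrsim0.17\,\omega$. The hierarchy needed for unification is excluded, even in a metastable vacuum.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The quantum vacuum}
\label{sec:quantum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now include the $10_H$. We first solve the alignment problem exactly for $\beta=m_H=0$, and then restore these parameters and the $B-L$ breaking VEV.

Take $\Lambda=v$, so that the variables $y_i=x_i^2$ sum to one, and define
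\begin{equation}
b=\frac{n\kappa^2}{3g^4},\qquad \bar b=b+2,\qquad c=\frac{C(v)}{3g^4}-16\ln2 .
\end{equation}
By Eq.~(\ref{C}), $c$ can be given any value through $a_2$. Up to a positive factor and a constant, $U$ equals
\begin{equation}
F=G+bK+(c+16\ln2)\,p_4-16\ln2 .
\end{equation}
At $X_k$ the sum $G$ has $k(k-1)/2$ terms with squared argument $4/k$, and $2k(5-k)$ terms with squared argument $1/k$. Therefore
\begin{equation}
F_k\equiv F(X_k)=\frac{c-\bar b\ln k}{k}-6\ln k .
\label{Fk}
\end{equation}
We shall also use the function
\begin{equation}
D_k=\sum_iy_i\Big(y_i-\frac1k\Big)^2=p_6-\frac2kp_4+\frac1{k^2}.
\end{equation}
It vanishes only at $X_k$ and has a positive definite hessian there. By compactness, it exceeds a positive constant times the squared distance from $X_k$.

\subsection{Classification of the minima}
\label{sec:class}

\emph{Let $b\ge9$, and let $c$ and $\eta$ be arbitrary real numbers. Every local minimum of $F-\eta D_k$ on the sphere is one of $X_1,\dots,X_5$.}
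\medskip

Suppose that a local minimum has two distinct nonzero entries, $y_1>y_2>0$. We vary $d=y_1-y_2$, keeping $\sigma=y_1+y_2$ and the other three entries fixed. Let
\begin{equation}
P(y,z)=h(\sqrt y+\sqrt z)+h(\sqrt y-\sqrt z).
\end{equation}
Up to a constant, the function to be minimized is
\begin{equation}
E(d)=\Psi(y_1)+\Psi(y_2)+P(y_1,y_2),\qquad
\Psi(y)=b\,y^2\ln y+\sum_{j=3}^5P(y,y_j)+\text{(a cubic polynomial)} .
\end{equation}
We show that $E''-E'/d<0$. This rules out the minimum, where $E'=0$ and $E''\ge0$.

Appendix~\ref{app:bound} proves that $y^2\partial_y^4P(y,z)<6$ for $y>0$, $z\ge0$, $y\ne z$. Hence
\begin{equation}
y^2\,\Psi''''(y)<-2b+18\le0
\end{equation}
except at finitely many points. Since $\Psi'''$ is continuous for $y>0$, the function $\Psi''$ is strictly concave. The $\Psi$ terms contribute to $E''-E'/d$ the amount
\begin{equation}
\frac12\left[\frac{\Psi''(y_1)+\Psi''(y_2)}{2}-\frac1d\int_{y_2}^{y_1}\Psi''(y)\,dy\right].
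\end{equation}
This is negative, because a strictly concave function lies above its chord.

For the remaining term, put $t^2=4y_1y_2=\sigma^2-d^2$, so that $0<t<\sigma$. Then
\begin{align}
P(y_1,y_2)&=(\sigma+t)^2\ln(\sigma+t)+(\sigma-t)^2\ln(\sigma-t)\nonumber\\
&=2\sigma^2\ln\sigma+(2\ln\sigma+3)\,t^2-4\sum_{m\ge2}\frac{(2m-3)!}{(2m)!}\frac{t^{2m}}{\sigma^{2m-2}} .
\end{align}
This is concave in $t^2$, and so in $d^2$. As $\partial_d^2-d^{-1}\partial_d=4d^2\,\partial^2/\partial(d^2)^2$, its contribution is negative too. All nonzero $y_i$ must therefore be equal, which proves the statement.

\subsection{Absolute minimum}
\label{sec:absolute}

For $b\ge9$ it remains only to compare the five numbers $F_k$. For $j<k$, one has $F_k<F_j$ exactly when $c>c_{jk}$, where Eq.~(\ref{Fk}) gives
\begin{align}
c_{12}&=-(12+\bar b)\ln2, & c_{13}&=-\Big(9+\frac{\bar b}{2}\Big)\ln3,\nonumber\\
c_{23}&=-36\ln\frac32-\bar b\ln\frac98, & c_{24}&=-24\ln2,\nonumber\\
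c_{25}&=-20\ln\frac52+\frac{\bar b}{3}\ln\frac{32}{25}, & c_{34}&=-72\ln\frac43+\bar b\ln\frac{81}{64},\nonumber\\
c_{35}&=-45\ln\frac53+\frac{\bar b}{2}\ln\frac{243}{125}.
\end{align}
The outcome holds for all $b\ge0$.

\begin{itemize}
\item \emph{The $3_c\,2_L\,2_R\,1_{B-L}$ point is the unique absolute minimum of $F$ if and only if}
\begin{equation}
b>b_3=\frac{6\ln(50000/19683)}{\ln(27/20)}-2\simeq16.64,\qquad
c_{23}<c<\min(c_{34},c_{35}).
\label{win3}
\end{equation}
\item \emph{The $4_C\,2_L\,1_R$ point is the unique absolute minimum of $F$ if and only if}
\begin{equation}
b>b_2=\frac{6\ln(3125/256)}{\ln(16/5)}-2\simeq10.91,\qquad
c_{12}<c<\min(c_{23},c_{24},c_{25}).
\label{win2}
\end{equation}
\end{itemize}
\emph{In each case the interval for $c$ is nonempty whenever $b$ exceeds the threshold.}
\medskip

To see this, note that $F_3$ is the smallest of the five values exactly when $\max(c_{13},c_{23})<c<\min(c_{34},c_{35})$. This requires $c_{23}<c_{35}$, which is $b>b_3$. The inequalities $c_{13}<c_{23}$ and $c_{23}<c_{34}$ then follow, since they hold for $\bar b\ge11$ and $\bar b\ge17.4$ respectively.

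Similarly, $F_2$ is the smallest exactly in the interval (\ref{win2}). This requires $c_{12}<c_{25}$, which is $b>b_2$. The inequalities $c_{12}<c_{23}$ and $c_{12}<c_{24}$ then follow, since they hold for $\bar b\ge11$ and $\bar b>12$.

The conditions are thus necessary for every $b$. Both thresholds exceed $9$, so by Sect.~\ref{sec:class} they are also sufficient.

The minimum is stable under small deformations. Inside either window, set
\begin{equation}
\eta=\min_{j\ne k}\frac{F_j-F_k}{(1/j-1/k)^2}>0 .
\end{equation}
Since $D_k(X_j)=(1/j-1/k)^2$, the classification applied to $F-\eta D_k$ gives
\begin{equation}
F\ge F_k+\eta D_k\qquad\text{on the whole sphere.}
\label{gap}
\end{equation}
Now add a gauge invariant function $\Delta F$ with continuous second derivatives. It is stationary at $X_2$ and $X_3$, where no tangent direction is a singlet of the unbroken group. Hence $|\Delta F-\Delta F(X_k)|$ is at most $D_k$ times a constant proportional to the largest second derivative of $\Delta F$. If the latter is small enough, Eq.~(\ref{gap}) holds for $F+\Delta F$ with $\eta/2$ in place of $\eta$.

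This argument also shows that the $\chi_R=0$ vacua of Ref.~\cite{BDM} can be absolute minima without a $10_H$, provided the spinor is heavy. Take $q(w)=m_0^2+\beta w^2$ with $\beta>0$, and expand in $\beta v^2/m_0^2$. By Eq.~(\ref{moments}) the spinor loop is a constant, plus a multiple of $p_4$, plus
\begin{equation}
\frac{\beta^3v^6}{24\pi^2m_0^2}\left[D_k+O(\beta v^2/m_0^2)\right].
\end{equation}
Choose $a_2$ to cancel the $p_4$ term, take $m_0^2$ large, and then take $g$ small. The absolute minimum is $X_k$, for either $k=2$ or $k=3$. In this regime $B-L$ remains unbroken.

\subsection{The SM ground state}

Let $\chi$ be a $16_H$ or a $126_H$, and let $\Phi$ denote the adjoint in that representation. Consider the renormalizable potential
\begin{equation}
V_0=4a_1(p_2-v^2)^2+\beta\,|(\Phi-w_*)\chi|^2+\frac{\lambda_1}{4}(\chi^\dagger\chi)^2+\lambda_2Q(\chi)+V_H
-\frac{a_2}{2}p_4-m_\chi^2\,\chi^\dagger\chi .
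\label{model}
\end{equation}
The couplings $a_1,\beta,\lambda_1,\lambda_2,\kappa,\lambda_H$ are positive, while $a_2$ and $m_\chi^2$ are $O(\hbar)$. The constant $w_*$ is the eigenvalue of the SM singlet at $X_k$, namely $-k\omega/2$ for the $16_H$ and $-k\omega$ for the $126_H$. For $k=3$ we take $m_H^2=O(\hbar)$, so that the weak doublets can be light. For $k=2$ we take $m_H^2$ to be a small fixed positive fraction of $\kappa v^2$, so that the color triplets are heavy.

\medskip
\emph{Let $b$ and $c$, evaluated at $\beta=m_H=0$, obey Eq.~(\ref{win3}) or Eq.~(\ref{win2}). For sufficiently small $\beta/g^2$ and at weak coupling, the mass terms can be chosen so that the absolute minimum over all fields has exactly the SM gauge symmetry. It is reached along chain (\ref{chain3}) or (\ref{chain2}) respectively, and $M_I/M_G$ is a free small parameter within the perturbative range.}
\medskip

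We first locate the minimum. At $\hbar=0$, Eq.~(\ref{model}) is a sum of nonnegative terms that vanishes exactly on the sphere $p_2=v^2$, $\chi=H=0$. Its quartic part is positive definite and $V_1$ is bounded below, so the absolute minima stay in a bounded region as $\hbar\to0$. Their limit points lie on the sphere. They must also minimize $U$, since otherwise a point of the sphere would be lower at order $\hbar$.

The $\chi$ loop adds to $U$ an invariant function whose second derivatives are $O(\beta^2\ln\beta)$. The change due to $m_H^2$ is small in the same sense, because the second $x$ derivative of $(r+x^2)^2\ln(r+x^2)$ is jointly continuous in $x$ and $r\ge0$. By the argument following Eq.~(\ref{gap}), the minimum of $U$ is still $X_k$ alone, and all PGB have positive squared masses of order $\hbar$. The ground state therefore lies in a neighborhood of $X_k$ that shrinks with $\hbar$.

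We next integrate out the massive fields in this neighborhood. What remains is the eigenspace $\Phi=w_*$ of $\chi$, together with the weak doublets if $k=3$. With the $B-L$ charge given as $(B-L)/2$, the eigenspace is
\begin{itemize}
\item $(1,1,2,+\frac12)$ at $X_3$ and $(\bar4,1,-\frac12)$ at $X_2$, for the $16_H$;
\item $(1,1,3,+1)$ at $X_3$ and $(\overline{10},1,-1)$ at $X_2$, for the $126_H$.
\end{itemize}
On the light fields, $(\Phi-w_*)\chi$ and $\phi H$ vanish at $X_k$. Equation~(\ref{model}) thus has no cubic vertex joining two light fields to a massive one. Loops generate such vertices at $O(\hbar)$, and even the exchange of a PGB then gives a quartic of order $\hbar^2/\hbar$. The low-energy potential is consequently
\begin{equation}
-\bar m_\chi^2\,\chi^\dagger\chi+\frac{\lambda_1}{4}(\chi^\dagger\chi)^2+\lambda_2Q(\chi)
+\frac12\bar m_H^2H^2+\frac{\lambda_H}{4}(H^2)^2 ,
\end{equation}
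up to $O(\hbar)$ quartics and operators suppressed by $M_G$. The corrected masses $\bar m_\chi^2$ and $\bar m_H^2$ can be chosen freely through $m_\chi^2$ and $m_H^2$.

Take $\bar m_\chi^2$ small and positive. Take $\bar m_H^2$ above the $O(\hbar)\chi_R^2$ mass induced by $\chi$, so that $H=0$. The minimum then has $\chi_R^2\simeq2\bar m_\chi^2/\lambda_1$.

For the $16_H$, every nonzero light vector is gauge equivalent to the SM singlet. For the $126_H$, the light field is a complex symmetric matrix of $SU(2)_R$ or $SU(4)_C$, which can be diagonalized. Its diagonal entries carry distinct weights of maximal length, so $Q$ vanishes only at rank one. There is just one orientation-dependent quartic for such a matrix, and its coefficient remains positive after the $O(\hbar)$ correction. The minimum has rank one and is again the SM singlet.

The massive fields respond uniquely to this source, so their induced VEVs are SM singlets as well. This establishes the existence of the SM ground state.

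\subsection{Constraints on the heavy spectrum}

For chain (\ref{chain3}) with light doublets, $b=\frac n3(M_T/M_X)^4$. For $\beta\to0$ the two PGB triplets are degenerate. By Eq.~(\ref{sum3}), some value of $a_2$ makes all PGB squared masses positive exactly when $b>36\ln2-20$. Together with Eq.~(\ref{win3}), this gives three regimes:
\begin{equation}
\begin{array}{ll}
n^{1/4}M_T/M_X<1.96: & \text{unstable for every }a_2,\\[0.5ex]
1.96<n^{1/4}M_T/M_X<2.66:\quad & \text{at best metastable},\\[0.5ex]
n^{1/4}M_T/M_X>2.66: & \text{absolutely stable for an interval of }a_2 .
\end{array}
\end{equation}
The exact boundaries are $(108\ln2-60)^{1/4}$ and $(3b_3)^{1/4}$.

As an example, a complex $10_H$ with $\kappa=6g^2$ has $b=24$. The window extends from $c_{23}\simeq-17.66$ to $c_{34}\simeq-14.59$. By Eq.~(\ref{C}) it contains $0.711<a_2/g^4<0.768$ at $\mu_r=M_X$. For $g^2=0.14$ this means $\kappa=0.84$ and $a_2\simeq0.0145$.

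Absolute stability also ties the PGB masses together. In units of $3g^4\omega^2/32\pi^2$, Table~\ref{tab} gives
\begin{equation}
M_8^2=8c+48+96\ln2+(12-8\ln3)\,\bar b,\qquad 2M_L^2+M_8^2=8\bar b+144-288\ln2 .
\end{equation}
The ratio $M_8^2/M_L^2$ increases with $c$. It equals $(2.269\,\bar b-2.23)/(2.866\,\bar b-26.70)$ at $c_{23}$, and $(5.096\,\bar b-51.16)/(1.452\,\bar b-2.23)$ at $c_{34}$. Throughout the window (\ref{win3}) we therefore have
\begin{equation}
0.88<M_8/M_L<1.88 .
\end{equation}
In this limit, a vacuum with an octet much lighter than the triplets, or the reverse, cannot be the ground state.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and outlook}
\label{sec:outlook}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The radiative mechanism proposed in Ref.~\cite{BDM} can place the ground state of $SO(10)$ on either chain favored by unification, but the field content matters. Gauge and spinor loops leave a tachyon whenever the $B-L$ scale is low. Loops of a $10_H$ can remove it, and can make the SM vacuum the absolute minimum with either a $16_H$ or a $126_H$. In the left-right chain, the coupling responsible is the one that splits the Higgs doublet from its color partner.

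The potential (\ref{model}) is invariant under a phase rotation of $\chi$. In the $126_H$ case it thus lacks the $45_H^2\,126_H^2$ coupling, which was found necessary for local stability without the $10_H$ and which excludes a Peccei-Quinn symmetry~\cite{quantum,trouble}. Vacuum stability alone does not require that coupling.

The results are of leading order, and the numerical thresholds will receive two-loop corrections. The windows (\ref{win3}) and (\ref{win2}) are exact for $\beta/g^2\to0$ and $m_H\to0$, and we have not determined how far they extend in these parameters. In chain (\ref{chain2}) the stabilizing $10_H$ is heavy, so the electroweak doublet must come from another multiplet. Finally, we have not addressed fermion masses, and in particular the doublet mixing problem of Ref.~\cite{trouble}.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{One-loop mass spectra}
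\label{app:masses}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Set $\omega=1$, so that $p_2=k$. The derivatives $h'=4u^3\ln u^2+2u^3$ and $h''=12u^2\ln u^2+14u^2$ vanish at $u=0$. At $u=1,2,3$ they are
\begin{align}
h'_1&=2,& h'_2&=16+64\ln2,& h'_3&=54+216\ln3,\nonumber\\
h''_1&=14,& h''_2&=56+96\ln2,& h''_3&=126+216\ln3 .
\end{align}
For $p_4$ and $K$, the term $x\cdot\nabla/p_2$ gives $4$ and $2$. The term $\partial_e^2$ gives $12$ and $14$ if $e$ splits nonzero eigenvalues, and zero otherwise.

In $G$ there are twelve terms with argument $\pm1$ at both points. There are three terms with argument $2$ at $X_3$, and one at $X_2$.

In $S$, the argument $u=w-w_*$ counts the negative $s_i$ among the $k$ nonzero entries, and $w=u-k/2$. The multiplicities of $u=0,1,\dots,k$ are $2,6,6,2$ at $X_3$ and $4,8,4$ at $X_2$. One has $(\partial_ew)^2=1/2$ for the states with $s_1\ne s_2$ if $e=e_L$, with $s_3\ne s_4$ if $e=e_8$, and with $s_1=s_2$ if $e=e_S$ at $X_3$. For the other states it vanishes. Hence
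\begin{equation}
\begin{array}{l|cccc}
 & x\cdot\nabla & \partial_{e_L}^2 & \partial_{e_8}^2 & \partial_{e_S}^2\\[0.5ex]
\hline
G\text{ at }X_3 & 12h'_1+6h'_2 & 6h''_1 & 4h''_1+h''_2 & 6h''_1\\[0.5ex]
S\text{ at }X_3 & -3h'_1+3h'_2+3h'_3\ \ & 3h''_1+h''_3\ \ & 2h''_1+2h''_2\ \ & 3h''_2\\[0.5ex]
G\text{ at }X_2 & 12h'_1+2h'_2 & 6h''_1 & 4h''_1 & 4h''_1\\[0.5ex]
S\text{ at }X_2 & 4h'_2 & 4h''_1 & 2h''_1+h''_2 & 2h''_1+h''_2
\end{array}
\end{equation}
where the last two columns coincide at $X_2$ by $SU(4)_C$ symmetry. Substituting in Eq.~(\ref{hess}) gives Table~\ref{tab}.

As a check, the full expressions in Appendix D of Ref.~\cite{BDM} can be evaluated on Eq.~(\ref{square}). They reproduce all the gauge entries. They also reproduce the spinor entries for the $SU(2)_L$ triplets, the octet and the $(15,1,0)$, once a misprinted factor of $4$ is removed from one logarithm in the $(1,3,0)$ mass. The $(1,1,3,0)$ entry differs because this triplet couples to the states with $u=0,2$, whereas the left-handed one couples to those with $u=1,3$.

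%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A bound on the gauge contribution}
\label{app:bound}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have $h(1)=0$, $h''(1)=14$, $h''''(1)=100$ and $h^{(5)}(u)=48/u$. For $y>z\ge0$, a Taylor expansion therefore gives
\begin{equation}
P(y,z)=(2y^2+12yz+2z^2)\ln y+14yz+\frac{25}{3}z^2-\sum_{m\ge3}d_m\frac{z^m}{y^{m-2}},
\qquad d_m=\frac{96\,(2m-5)!}{(2m)!}>0 .
\end{equation}
For $y<z$ the same formula holds with $y$ and $z$ exchanged. In that case $P$ is a quadratic polynomial in $y$ minus a power series with positive coefficients, so $\partial_y^4P\le0$.

For $y>z$, put $r=z/y\in[0,1)$. Using $d_3=2/15$, we find
\begin{align}
y^2\,\partial_y^4P&=-4+24r-12r^2-\sum_{m\ge3}(m-2)(m-1)m(m+1)\,d_mr^m\nonumber\\
&\le\rho(r)\equiv-4+24r-12r^2-\frac{16}{5}r^3 .
\end{align}
Now $\rho(3/4)=59/10$, $\rho'(3/4)=3/5$, and $\rho''\le-24$ for $r\ge0$. With $s=r-3/4$, it follows that
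\begin{equation}
\rho(r)\le\frac{59}{10}+\frac35s-12s^2\le\frac{59}{10}+\frac{3}{400}<6 ,
\end{equation}
which is the bound used in Sect.~\ref{sec:class}.

\end{document}
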